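\documentclass[10pt]{amsart}
\usepackage[hmargin=3.4cm,vmargin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathbb V}
\newcommand{\VV}{\mathscr V}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ss}{\mathsf S}
\newcommand{\Lf}{\mathsf L}
\newcommand{\cc}{\mathsf c}
\newcommand{\Rr}{\mathsf R}
\newcommand{\Ee}{\mathsf E}
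\newcommand{\Fr}{\mathrm{Frob}_p}

\title[Local systems on $\A_2$ by interpolation]{Cohomology of local systems on the moduli of abelian surfaces, by interpolation in the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of Petersen's theorem, which determines in every degree the $\ell$-adic cohomology of the symplectic local systems on the moduli stack of principally polarized abelian surfaces. The classification of the discrete spectrum of $\mathrm{PGSp}(4)$ is replaced by the observation that, at a fixed prime, traces of Frobenius and of the Hecke operator are exponential polynomials in the highest weight. The automorphic trace formula enters only through the construction of the Galois representations which occur in the statement.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Up to a boundary term, the trace of $T(p)$ on cusp forms of weight $k$ for $\SL(2,\Z)$ is a sum over complex elliptic curves with an endomorphism of degree $p$. The trace of Frobenius on the cohomology of the corresponding local system is a sum over elliptic curves over $\F_p$. The two sums were compared in \cite{ihara} by lifting Frobenius to characteristic zero. In both of them $k$ occurs only as an exponent, so an identity between them which holds for large $k$ must hold for all $k$.

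In this article we exploit that remark in genus two. Let $\A_2$ be the moduli stack of principally polarized abelian surfaces, and $\V_{a,b}$ the local system of highest weight $a\geq b\geq 0$. The Galois representations $H^i_c(\A_2,\V_{a,b})$ were determined in \cite{petersen}. Their alternating sum had been conjectured in \cite{fvdg} and established for $a>b>0$ in \cite{weissauertrace}; see also \cite{tehrani} for the Hodge-theoretic side.

Petersen's proof goes through the discrete spectrum of $\mathrm{PGSp}(4)$ type by type. It rests on the classification and multiplicity formulas of \cite{flicker}, which come from the twisted trace formula for $\mathrm{PGL}(4)$. It also uses the list of nontempered cohomological representations, the residual spectrum and the Zucker conjecture. Weissauer's result for regular weights needs twisted trace formulas as well \cite{weissauerwhittaker}, and so does the computation of Euler characteristics in arbitrary genus in \cite{taibi}, which uses Arthur's classification.

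We make no appeal to these results. The statement involves the Galois representations attached to Siegel cusp forms, so every proof presupposes their construction \cite{laumon,weissauer4d,weissauerbook}. That construction is deep: it uses the untwisted trace formula and the fundamental lemma, and we do not reprove it. We take from it an identity, in regular weight only, between the traces of Frobenius and of $T(p)$ on the whole inner cohomology. The identity does not say how much of this cohomology is holomorphic, and it says nothing about singular weights. These are the two problems for which the classification was needed, and we solve both by interpolation. As in Petersen's proof, central $L$-values enter through a rank computed by Harder.

The strategy is the following. Let $\varepsilon$ be the trace of Frobenius at $p$ on the difference between the two sides of the formula of Faber and van der Geer. By the holomorphic Lefschetz formula, $\varepsilon$ is an exponential polynomial in the weight, so it makes sense for all weights, dominant or not. The identity just mentioned turns into a reflection symmetry of $\varepsilon$. This symmetry and the canonical lift show that only $24$th roots of unity occur as bases of exponentials in $\varepsilon$. Hence $\varepsilon$ satisfies a recurrence which is independent of $p$. Its terms have disjoint Hodge--Tate weights, and therefore $\varepsilon=0$. The individual degrees are then separated by their weights.

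Some of the ingredients have a history. The comparison of fixed points follows Ihara, and Hodge--Tate weights were used to study Siegel threefolds in \cite{taylor}. The boundary calculation is known \cite{harder,vdg}. The conventions for ``cusp forms of weight two'' in \cite{fvdg,bfg} are exactly the values which interpolation produces.

Section 2 contains the statements. Section 3 collects the tools, and Section 4 gives the proof.

\section{Statement of results}

Let $\V$ be the $\ell$-adic sheaf on $\A_2$ with fiber $H^1(A,\Q_\ell)$ at $A$. The summand $\V_{a,b}$ of $\V^{\otimes(a+b)}$ is pure of weight $a+b$, and has no cohomology if $a+b$ is odd. We abbreviate $H^i_c=H^i_c(\A_2,\V_{a,b})$ and $H^i=H^i(\A_2,\V_{a,b})$, and write $H^i_!$ for the image of $H^i_c\to H^i$. Equalities of Galois representations are taken in the Grothendieck group, with coefficients in $\overline\Q_\ell\cong\C$. We put $\Lf=\Q_\ell(-1)$, and $\Fr$ is the geometric Frobenius. A condition in square brackets has the value $1$ if it holds and $0$ if not.

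Let $s_k$ be the number of normalized cusp eigenforms $f$ of weight $k$ for $\SL(2,\Z)$, let $s'_k$ be the number of those whose $L$-function vanishes at the center, and let $\Ss_k=\bigoplus_f\rho_f$ be the sum of their Galois representations. For $k\geq3$ let $\Ss_{j,k}=\bigoplus_F\rho_F$ be the sum of the four-dimensional representations attached to an eigenbasis of the cusp forms of type $\Sym^j\otimes\det^k$ for $\Sp(4,\Z)$. Its part of weight $j+2k-3$ is denoted $\overline\Ss_{j,k}$.

\begin{thm}[Petersen]\label{main}
Let $a+b$ be even and positive.
\begin{enumerate}[\scshape(1)]
\item We have $H^i_c=0$ unless $2\leq i\leq4$.
\item The representation $H^4_c$ is a direct sum of $[a=b\text{ even}]\,s_{a+b+4}$ copies of $\Lf^{b+2}$.
\item Put $t=s'_{a+b+4}$ if $a=b$ is even, and $t=s_{a+b+4}$ otherwise. Then
$$H^3_c=\overline\Ss_{a-b,b+3}+s_{a+b+4}\Lf^{b+1}\Ss_{a-b+2}+\Ss_{a+3}+t\,\Lf^{b+1}+[a=b\text{ odd}]+[b=0]\,\Lf.$$
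\item We have
$$H^2_c=\Ss_{b+2}+s_{a-b+2}+[a=b\text{ even}]\,s'_{a+b+4}\Lf^{b+1}+[a>b>0,\ b\text{ even}].$$
\end{enumerate}
\end{thm}

It is convenient to use the coordinates
$$m=a+2,\qquad n=b+1,$$
on which the Weyl group acts by signed permutations. We call $(m,n)$ \emph{admissible} if $(a,b)$ is as in the theorem, and \emph{regular} if moreover $a>b>0$.

For $\nu\geq1$ let $\cc_\nu$ be the compactly supported Euler characteristic of $\V_{\nu-1}=\Sym^{\nu-1}\V$ on the moduli stack $\A_1$ of elliptic curves, and put $d(\nu)=-\frac12\dim\cc_\nu$. By Eichler--Shimura theory, $\cc_1=\Lf$, $\cc_\nu=-\Ss_{\nu+1}-1$ for odd $\nu\geq3$, and $\cc_\nu=0$ for even $\nu$. The main step is the formula conjectured by Faber and van der Geer, which we write as follows.

\begin{thm}\label{euler}
For admissible $(m,n)$ we have $\sum_i(-1)^iH^i_c=-\Ss_{a-b,b+3}+\Rr$, where
$$\Rr=s_{m+n+1}\Lf^n\cc_{m-n}+\cc_m-\cc_n+d(m-n)+\tfrac12(-1)^n.$$
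\end{thm}

\begin{rem}
Petersen applied his theorem to show that the bundles of cusp forms of type $\Sym^j\otimes\det^3$, $j>0$, have no higher cohomology, which gives Ibukiyama's dimension formula in weight three. Here this vanishing comes first (Proposition \ref{outside}), and its proof uses no trace formula.
\end{rem}

\section{R\'esum\'e of fixed point formulas and Siegel threefolds}

\subsection{Exponential polynomials}
An \emph{exponential polynomial} is a function on $\Z^2$ which is a finite sum of terms $P_{x,y}(m,n)\,x^my^n$, with $(x,y)\in(\C^\times)^2$ and $P_{x,y}$ a polynomial. Its \emph{support} is the set of $(x,y)$ with $P_{x,y}\neq0$. The terms are the components of the function in the generalized eigenspaces of the translation operators. So they are unique, and each is a linear combination of translates of the function. We call $(x,y)$ \emph{unitary} if $|x|=|y|=1$.

\begin{lem}\label{exp}
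Let $\varepsilon$ be an exponential polynomial.
\begin{enumerate}[\upshape(i)]
\item If $\varepsilon$ vanishes on a translate of the cone $m>n>0$, then $\varepsilon=0$.
\item If $\varepsilon=O((|m|+|n|)^e)$ outside finitely many lines, then its support is unitary and all $P_{x,y}$ have degree at most $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Both hypotheses pass to linear combinations of translates, so we may assume that there is only one term. Then (i) is clear. For (ii), restrict to general lines through the origin and go to infinity in both directions.
\end{proof}

\subsection{The holomorphic Lefschetz formula}
\cite[Section 6]{illusie} Let $q_1,q_2\colon Y\to X$ be maps of smooth projective complex varieties of pure dimension $e$. Let $E$ be a rank two bundle on $X$ and $\varphi\colon q_2^*E\to q_1^*E$ an isomorphism. A representation $W$ of $\GL(2)$ defines a bundle $W(E)$. Let $\lambda(W)$ be the alternating trace of $q_{1*}\,\varphi\,q_2^*$ on $H^\bullet(X,W(E)\otimes\omega_X)$. Via characters, $\lambda$ is a linear form on the ring $R$ of symmetric Laurent polynomials in two variables.

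A connected component $Z$ of the fixed locus $\{q_1=q_2\}$ is proper, so the two eigenvalues of $\varphi$ are constant on it. They define a maximal ideal $\mathfrak m_Z\subset R$.

\begin{prop}\label{lefschetz}
We have $\lambda=\sum_Z\lambda_Z$, where $\lambda_Z$ vanishes on a power of $\mathfrak m_Z$. If $Z$ is a point at which $q_1$ is \'etale and $u=dq_1^{-1}dq_2$ does not have the eigenvalue $1$, then
$$\lambda_Z(W)=\Tr(\varphi\mid W)\,\frac{\det u}{\det(1-u)}.$$
\end{prop}

\begin{proof}
Let $q=(q_1,q_2)$, let $\Delta\subset X\times X$ be the diagonal, and put $C=Lq^*\OO_\Delta$. The identity of $W(E)$ is a section of $W(E)^\vee\boxtimes W(E)$ along $\Delta$. Pulling it back and contracting with $\varphi$ gives an endomorphism
$$\Phi_W\colon C\longrightarrow C\otimes q_1^*W(E)^\vee\otimes q_2^*W(E)\longrightarrow C.$$
This is additive in direct sums and multiplicative in tensor products, so $R$ acts on $C$.

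By the K\"unneth formula and Serre duality, the identity map of $H^\bullet(X,W(E)\otimes\omega_X)$ is represented by the image of that section under the fundamental class $\OO_\Delta\to(\OO_X\boxtimes\omega_X)[e]$. Hence $\lambda(W)$ is the integral over $Y$ of the composite
$$\OO_Y\longrightarrow C\xrightarrow{\ \Phi_W\ }C\longrightarrow q_2^*\omega_X[e]\longrightarrow\omega_Y[e].$$
The complex $C$ is a direct sum of complexes $C_Z$ supported on the components $Z$, and this defines $\lambda_Z$. Trivializing $E$ locally, we see that $\Phi_W$ acts on the cohomology sheaves of $C_Z$ as multiplication by the function $\Tr(\varphi\mid W)$. These sheaves are coherent and finite in number. So each element of $\mathfrak m_Z$ acts nilpotently on $C_Z$, and a power of $\mathfrak m_Z$ acts as zero.

At a transversal fixed point the integral is the residue of $\Tr(\varphi\mid W)\,q_2^*dz/\prod_i(q_1^*z_i-q_2^*z_i)$, in local coordinates $z_i$. This is the usual Atiyah--Bott term stated above.
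\end{proof}

\subsection{Weights and the Hodge filtration}\label{hodge}
\cite[Chapters VI and VII]{faltingschai} From here on, cohomology groups refer to an admissible pair $(m,n)$. They vanish outside the following range:
\begin{equation}\label{range}H^i=0\quad\text{unless }2\leq i\leq4.\end{equation}
This is clear in degree $0$; see \cite[Section 16]{bms} for degree $1$, and \cite{borelserre} for degrees above $4$. There is a perfect pairing $H^i_c\times H^{6-i}\to\Lf^{m+n}$, for which $T(p)$ is self-adjoint. The weights of $H^i_c$ are at most $a+b+i$ and those of $H^i$ are at least $a+b+i$, and the $\ell$-adic and Hodge-theoretic weight filtrations correspond. The cohomology is unramified outside $\ell$, and it is Hodge--Tate at $\ell$. If $\Lf$ is given Hodge--Tate weight $1$, the Hodge--Tate weights are the jumps of the Hodge filtration, and they lie in $\{0,n,m,m+n\}$.

Let $E$ be the Hodge bundle on a toroidal compactification with boundary $D$, and put $\VV_{j,k}=\Sym^jE\otimes(\det E)^k$. By \cite[Theorem VI.5.5]{faltingschai} there are Hecke equivariant isomorphisms
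\begin{equation}\label{bgg}
\begin{aligned}
\gr_F^{m+n}H^i_c&\cong H^{i-3}(\VV_{m-n-1,\,2+n}(-D)),\\
\gr_F^{m}H^i_c&\cong H^{i-2}(\VV_{m+n-1,\,2-n}(-D)),
\end{aligned}
\end{equation}
and likewise for $H^i$ without the twist by $-D$. The two bundles are exchanged by $n\mapsto-n$. On all these spaces $T(p)$ is $p^{(m+n-3)/2}$ times the sum of the maps induced by $p^{-1/2}\psi^*$. Here $\psi$ runs over the isogenies with $\psi^\dagger\psi=p$, and $\psi^\dagger$ is the adjoint for the principal polarizations. On Siegel cusp forms this is the classical normalization.

\subsection{The boundary}
\cite{pink,harder} Let $H^i_\partial$ be the boundary cohomology, so that $H^i_\partial$ is dual to $H^{5-i}_\partial$ with values in $\Lf^{m+n}$. By \eqref{range} we have $H^0_\partial=0$ and an exact sequence
\begin{equation}\label{les}
0\to H^1_\partial\to H^2_c\to H^2\xrightarrow{\ \mathrm{res}\ }H^2_\partial\to H^3_c\to H^3_!\to0.
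\end{equation}

\begin{lem}\label{boundary}
We have
\begin{align*}
H^1_\partial&=\Ss_{b+2}+s_{a-b+2}+[a>b>0,\ b\text{ even}],\\
H^2_\partial&=\Ss_{a+3}+s_{a+b+4}\Lf^{n}+[a=b\text{ odd}]+[b=0]\,\Lf.
\end{align*}
\end{lem}

\begin{proof}
The Satake boundary consists of $\A_1$ and a point. Accordingly there is a long exact sequence $K^i\to H^i_\partial\to P^i\to K^{i+1}$, whose terms are given by the theorems of Pink and Kostant:
$$K^i=\sum_{q=0}^3H_c^{i-q}(\A_1,\mathbb W_q),\qquad P^i=\sum_{q=0}^3H^{i-q}(\GL(2,\Z),W_q)\,\Lf^{e_q}.$$
The sheaves $\mathbb W_q$, the highest weights of the $W_q$ and the exponents $e_q$ are:
$$\begin{array}{c|cccc}
q&0&1&2&3\\\hline
\mathbb W_q&\V_b&\V_{a+1}&\V_{a+1}\Lf^n&\V_b\Lf^m\\
W_q&(a,b)&(a,-b-2)&(b-1,-a-3)&(-b-3,-a-3)\\
e_q&0&n&m&m+n
\end{array}$$
For a highest weight $(k,k')$ with $k-k'$ even, the cohomology of $\GL(2,\Z)$ has dimension $[k=k'\text{ even}]$ in degree $0$, and $s_{k-k'+2}+[k>k',\ k\text{ odd}]$ in degree $1$.

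Let $b$ be even. Then $P^0=[a=b]$, $P^1=s_{a-b+2}$ and $P^2=s_{a+b+4}\Lf^n$. The only nonzero $K^i$ with $i\leq3$ is $K^1=\Ss_{b+2}+1$ if $b>0$, and $K^2=\Lf$ if $b=0$. The map $P^0\to K^1$ is injective because $H^0_\partial=0$, and $P^1\to K^2$ vanishes because of weights. This gives the result.

Let $b$ be odd. The only nonzero $K^i$ are $K^2=\Ss_{a+3}+1$ and $K^3=\Lf^nK^2$. Thus $H^4_\partial=P^4=s_{a-b+2}\Lf^{m+n}$, and $H^1_\partial=s_{a-b+2}$ by duality. Since $P^1=s_{a-b+2}+[a>b]$, the cokernel of $P^1\to K^2$ is $\Ss_{a+3}+[a=b]$. The rest of $H^2_\partial$ lies in $P^2$, so it is a multiple of $\Lf^n$. By duality its dimension is the multiplicity of $\Lf^m$ in $H^3_\partial$, equivalently in $P^3$, which is $s_{a+b+4}$.
\end{proof}

From the analytic theory of Eisenstein series we need a single fact.

\begin{thm}[\cite{harder}]\label{rank}
If $a=b$ is even, then $\mathrm{res}\colon H^2\to H^2_\partial$ has rank $s_{a+b+4}-s'_{a+b+4}$.
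\end{thm}

\subsection{Galois representations}\label{galois}
\cite{laumon,weissauer4d,weissauerbook} The following theorem records the existence of $\rho_F$, together with what we use of its construction.

\begin{thm}[Laumon, Weissauer]\label{LW}
A cusp eigenform $F$ for $\Sp(4,\Z)$ of type $\Sym^j\otimes\det^k$, $k\geq3$, has a semisimple four-dimensional Galois representation $\rho_F$. It is unramified at each $p\neq\ell$, and its Euler factor there is that of the spinor zeta function of $F$. For regular $(m,n)$ the following hold.
\begin{enumerate}[\upshape(i)]
\item The constituents of $\Ss_{a-b,b+3}$ are pure of weight $m+n$, and Hodge--Tate with weights contained in $\{0,n,m,m+n\}$.
\item For $p\neq\ell$,
\begin{multline*}
4\Tr(\Fr\mid H^3_!)-\Tr(T(p)\mid H^3_!)\\
=2\Tr\bigl(\Fr\mid s_{m+n+1}\Lf^n\Ss_{m-n+1}-s_{m-n+1}\Ss_{m+n+1}\bigr).
\end{multline*}
\end{enumerate}
\end{thm}

Part (ii) is the outcome of stabilizing Kottwitz's count of points. In the literature it is stated one Hecke eigenspace at a time: see Theorem I and Section 1 of \cite{weissauer4d}, whose Hypotheses A and B are proved in \cite{weissauerbook}. The translation is as follows. In regular weight each eigenspace $W\subset H^3_!$ belongs to a cuspidal representation which is not CAP, and its four-dimensional representation $\rho$ has the eigenvalue of $T(p)$ as its trace at $p$. If $W$ is not endoscopic, then $\rho$ is defined by $4W=(\dim W)\rho$, and $W$ contributes zero to the left side of (ii). The endoscopic eigenspaces are indexed by pairs of elliptic eigenforms $f,g$ of weights $m+n+1$ and $m-n+1$. For these $\rho=\rho_f+\Lf^n\rho_g$ and $W=\mu\rho_f+(\mu+1)\Lf^n\rho_g$ for an integer $\mu\geq0$ \cite[Corollaries 4.1 and 4.4, Theorem 5.2]{weissauerbook}. So $4W-(\dim W)\rho=2(\Lf^n\rho_g-\rho_f)$. Summing gives (ii), and (i) is visible in both cases.

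The relation $4W=(\dim W)\rho$ allows $W$ to have Hodge numbers $(2,0,0,2)$ or $(0,2,2,0)$. It is to exclude this that \cite{weissauertrace} invokes transfers to general linear groups. We do not assume that the Hodge--Tate weights of $\rho$ are distinct.

We also use two classical facts about scalar valued cusp forms of weight $k$. For even $k$, the Saito--Kurokawa lifts contribute $\Ss_{2k-2}+s_{2k-2}(\Lf^{k-2}+\Lf^{k-1})$ to $\Ss_{0,k}$ \cite[Section 6]{eichlerzagier}. For odd $k$, the spinor zeta function of a cusp eigenform is entire \cite[Theorem 3.1.1]{andrianov}.

\section{The cohomology of $\A_2$}

\subsection{Outside the middle degree}

\begin{prop}\label{outside}
The groups $H^2$ and $H^4_c$ are pure of weights $m+n-1$ and $m+n+1$, and they vanish if $a>b$. The bundle $\VV_{a-b,b+3}(-D)$ has no higher cohomology.
\end{prop}

\begin{proof}
The weights of $H^2_c$ are at most $m+n-1$, and by Lemma \ref{boundary} so are those of $H^2_\partial$. The weights of $H^2$ are at least $m+n-1$, so \eqref{les} shows that $H^2$ is pure. Its Hodge types are pairs of elements of $\{0,n,m,m+n\}$ with sum $m+n-1$. The only possibilities are $(n,n)$ when $a=b$, and $(m,0)$, $(0,m)$ when $b=0$.

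If $b=0$, then $\gr_F^mH^2=H^0(\VV_{m,1})$. This space is zero, by an argument of Ibukiyama and Skoruppa. One extreme coordinate of a section transforms under the Jacobi group as a scalar form of weight one. It vanishes, since there are no Jacobi forms of weight one for $\SL(2,\Z)$ \cite[Theorem 5.7]{eichlerzagier}. The translates of this coordinate under $\GL(2,\Z)$ span all coordinates, so the section is zero.

Thus only the type $(n,n)$ can occur. The claims about $H^4_c$ follow by duality. Finally $H^i(\VV_{a-b,b+3}(-D))$ is dual to $\gr_F^0H^{3-i}$ by \eqref{bgg}, and this vanishes for $i>0$.
\end{proof}

Let $\Ee(m,n)=\sum_i(-1)^iH^i_c+\Ss_{a-b,b+3}-\Rr$ be the error in Theorem \ref{euler}. Lemma \ref{boundary} can be rewritten as $H^1_\partial-H^2_\partial=\Rr-s_{m+n+1}\Lf^n(\cc_{m-n}+1)$. With \eqref{les} this gives
\begin{equation}\label{error}
\Ee(m,n)=\Ss_{a-b,b+3}-s_{m+n+1}\Lf^n(\cc_{m-n}+1)+H^2+H^4_c-H^3_!.
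\end{equation}
For regular $(m,n)$ it reduces to
\begin{equation}\label{errorreg}
\Ee(m,n)=\Ss_{a-b,b+3}+s_{m+n+1}\Lf^n\Ss_{m-n+1}-H^3_!.
\end{equation}

\subsection{The error as an exponential polynomial}
Fix $p\neq\ell$. A \emph{normalized trace} is a trace divided by $p^{(m+n)/2}$. For a unitary point $(x,y)$ put $\alpha=\sqrt p\,x$ and $\beta=\sqrt p\,y$. We call $(x,y)$ a \emph{Weil point} if the monic polynomial with roots $\alpha,\bar\alpha,\beta,\bar\beta$ has integer coefficients. We call it \emph{special} if $xy+\overline{xy}\in\Z$, which implies $(xy)^{12}=1$. A nonspecial Weil point has $x^2,y^2,xy\neq1$, since $\alpha=\pm\sqrt p$ forces $\beta=-\alpha$.

We attach two numbers to a Weil point, counting each object with weight $1/|\Aut|$. The number $N_p(x,y)$ counts principally polarized abelian surfaces over $\F_p$ with Frobenius eigenvalues $\alpha,\bar\alpha,\beta,\bar\beta$. The number $N_\infty(x,y)$ counts complex principally polarized abelian surfaces with an endomorphism $\psi$ such that $\psi^\dagger\psi=p$ and $\psi$ has eigenvalues $\alpha,\beta$ on holomorphic $1$-forms. For $x^2,y^2,xy\neq1$ put
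$$\theta_{x,y}(m,n)=p^{-3/2}\,\frac{x^my^n-x^ny^m}{(x-x^{-1})(y-y^{-1})(x+x^{-1}-y-y^{-1})},$$
defined by continuity if $x=y$.

\begin{prop}\label{interpolation}
There is an exponential polynomial $\varepsilon$ whose value at each admissible pair is the normalized trace of $\Fr$ on $\Ee(m,n)$. It vanishes when $m+n$ is even, and $\varepsilon(n,m)=-\varepsilon(m,n)$. Every nonspecial unitary point in its support is a Weil point. At a nonspecial Weil point, the part of $\varepsilon$ supported on $\{(x,y),(y,x)\}$ is
$$\bigl(N_p(x,y)-N_\infty(x,y)\bigr)\,\theta_{x,y}.$$
\end{prop}

\begin{proof}
We define $\varepsilon=\phi+h-r$, with one summand for each term in the definition of $\Ee$. All three will visibly be antisymmetric in $(m,n)$.

\emph{The point count.} Apply the Grothendieck--Lefschetz formula and Weyl's character formula to $\sum_i(-1)^iH^i_c$. A surface over $\F_p$ with Frobenius eigenvalues $\alpha,\bar\alpha,\beta,\bar\beta$ contributes $1/|\Aut|$ times
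$$\theta_{x,y}+\theta_{\bar x,\bar y}+\theta_{x,\bar y}+\theta_{\bar x,y}$$
to the normalized trace. If the denominator vanishes we take the limit, which is still an exponential polynomial supported on the Weyl group orbit of $(x,y)$. Let $\phi$ be the sum over all surfaces. Quadratic twists cancel when $m+n$ is even. At a nonspecial Weil point the part of $\phi$ in question is $N_p(x,y)\theta_{x,y}$. This includes the case $x=y$, where the last two summands combine to a function supported at special points.

\emph{The Hecke operator.} Let $X$ be a smooth projective toroidal compactification of the moduli space with symplectic level $3$ structure. Let $Y$ be such a compactification of the space of isogenies $\psi\colon A_1\to A_2$ with $\psi^\dagger\psi=p$, where $A_1$ and $A_2$ carry unrelated level structures. Choose $Y$ so that both projections $q_1,q_2$ extend. Then $\psi$ and $\psi^\dagger$ extend to the semiabelian schemes \cite[Proposition I.2.7]{faltingschai}, so $\varphi=p^{-1/2}\psi^*$ is an isomorphism $q_2^*E\to q_1^*E$ on all of $Y$. With $\lambda$ as in Proposition \ref{lefschetz}, and $x_1,x_2$ the variables of $R$, set
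$$h(m,n)=\frac{p^{-3/2}}{|\Sp(4,\F_3)|}\;\lambda\left(\frac{x_1^mx_2^n-x_1^nx_2^m}{x_1x_2(x_1-x_2)}\right).$$
Each $\lambda_Z$ is a finite combination of derivatives at a point $(x,y)$. It therefore contributes an exponential polynomial supported on $\{(x,y),(y,x)\}$.

For $m>n$ the argument of $\lambda$ is the character of $\Sym^{m-n-1}\otimes\det^{n-1}$. The Kodaira--Spencer isomorphisms $\Omega^1_X(\log D)\cong\Sym^2E$ and $\omega_X\cong(\det E)^3(-D)$ are compatible with $\varphi$, because $p^{-1/2}\psi$ is a real symplectic transformation. Averaging over level structures projects to level one. Hence, for all $m>n$,
\begin{equation}\label{hecke}
h(m,n)=p^{-(m+n)/2}\sum_i(-1)^i\Tr\bigl(T(p)\mid H^i(\VV_{m-n-1,\,2+n}(-D))\bigr).
\end{equation}
This is zero for even $m+n$, as $-1$ then acts nontrivially. For admissible $(m,n)$ it is the normalized trace of $\Fr$ on $\Ss_{a-b,b+3}$, by Proposition \ref{outside}.

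At a fixed point in the boundary, $\psi$ acts on the character group of a torus of rank one or two. So one of its eigenvalues $\alpha,\beta$, or else their product, is an integer. If $(x,y)$ is unitary this forces $xy=\pm1$. The fixed points belonging to a nonspecial unitary $(x,y)$ thus lie in the interior, and exist only for Weil points. They are transversal, since $u$ has eigenvalues $x^2,xy,y^2$, and there are $|\Sp(4,\F_3)|\,N_\infty(x,y)$ of them. Their total contribution to $h$ is
$$p^{-3/2}N_\infty(x,y)\,\frac{x^my^n-x^ny^m}{xy(x-y)}\cdot\frac{(xy)^3}{(1-x^2)(1-xy)(1-y^2)}=-N_\infty(x,y)\,\theta_{x,y}.$$

\emph{The remainder.} Counting elliptic curves over $\F_p$ expresses $c(\nu)=p^{-\nu/2}\Tr(\Fr\mid\cc_\nu)$ as a linear combination of functions $z^\nu-z^{-\nu}$ with $|z|=1$. The dimension formula for elliptic cusp forms reads
$$d(\nu)=[\nu\text{ odd}]\left(\tfrac1{12}\nu-\tfrac14\chi_4(\nu)-\tfrac13\chi_3(\nu)\right),$$
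with $\chi_4$ and $\chi_3$ the odd characters modulo $4$ and $3$. These expressions extend $c$ and $d$ to odd functions on $\Z$. The normalized trace on $\Rr$ is the value of
\begin{multline*}
r(m,n)=[m+n\text{ odd}]\Bigl(\bigl(d(m+n)-\tfrac12\bigr)c(m-n)+p^{-n/2}c(m)-p^{-m/2}c(n)\\
+p^{-(m+n)/2}\bigl(d(m-n)+\tfrac12(-1)^n\bigr)\Bigr).
\end{multline*}
Only the first summand has unitary points in its support. They have the form $(\xi z,\xi/z)$ with $\xi^2$ of order at most $3$, so they are special.
\end{proof}

\subsection{The Euler characteristic}

\begin{proof}[Proof of Theorem \ref{euler}]
\emph{Step 1: $\varepsilon(m,-n)=\varepsilon(m,n)$.} Put
$$\sigma(\nu)=d(\nu)-\tfrac12[\nu\text{ odd}],\qquad\tau(\nu)=-c(\nu)-[\nu\text{ odd}]\,p^{-\nu/2}.$$
For $\nu\geq2$ these are $s_{\nu+1}$ and $p^{-\nu/2}\Tr(\Fr\mid\Ss_{\nu+1})$. Let $(m,n)$ be regular, so that $H^2_c=H^1_\partial$ and $H^3_c$ is an extension of $H^3_!$ by $H^2_\partial$. Let $f$ be the normalized trace of $\Fr$ on $H^3_!$, and $g$ that of $T(p)$ on $\gr_F^mH^3_!$.

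By Lemma \ref{boundary}, $H^1_\partial$ and $H^2_\partial$ contribute nothing to $\gr_F^{m+n}$, and only the term $\Ss_{m+1}$ of $H^2_\partial$ contributes to $\gr_F^m$. The trace of $T(p)$ on this contribution is conjugate to its trace on $\gr_F^0H^2_\partial$. The latter space is dual to $\gr_F^{m+n}(H^3/H^3_!)$, the space of Siegel modular forms modulo cusp forms. Siegel's operator embeds this quotient in the elliptic cusp forms of weight $m+1$, and it is onto since the dimensions agree. It carries $T(p)$ to $(1+p^n)T(p)$ \cite{arakawa}. So \eqref{bgg} and \eqref{hecke} give
$$h(m,-n)=-g-(p^{n/2}+p^{-n/2})\,\tau(m).$$
By self-adjointness, the normalized trace of $T(p)$ on $H^3_!$ is $2h(m,n)+2g$. Theorem \ref{LW}(ii) and \eqref{errorreg} therefore say that
\begin{align*}
2f&=h(m,n)+g+\sigma(m+n)\tau(m-n)-\sigma(m-n)\tau(m+n),\\
\varepsilon(m,n)&=h(m,n)+\sigma(m+n)\tau(m-n)-f.
\end{align*}
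Eliminating $f$ and $g$, we find
\begin{multline*}
2\varepsilon(m,n)=h(m,n)+h(m,-n)+(p^{n/2}+p^{-n/2})\,\tau(m)\\
+\sigma(m+n)\tau(m-n)+\sigma(m-n)\tau(m+n).
\end{multline*}
After multiplication by $[m+n\text{ odd}]$ this holds on all of $\Z^2$, by Lemma \ref{exp}(i). The right side is even in $n$.

\emph{Step 2: the support of $\varepsilon$ is unitary, and its polynomials have degree at most $4$.} For regular $(m,n)$ the three terms of \eqref{errorreg} are pure of weight $m+n$. Their dimensions are $O(m^4)$: the rank of $\V_{a,b}$ is $O(m^4)$, the dimension of $H^3_c$ is at most a constant times this rank, and the Siegel cusp forms embed in $H^3_c$. So $\varepsilon=O(m^4)$ on regular pairs. The reflections $(m,n)\mapsto(n,m)$ and $(m,n)\mapsto(m,-n)$ preserve $|\varepsilon|$ and generate the Weyl group. They carry the bound to the complement of finitely many lines, and Lemma \ref{exp}(ii) applies.

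\emph{Step 3: the support of $\varepsilon$ consists of special points.} We must show that $N_p(x,y)=N_\infty(x,y)$ at a nonspecial Weil point. The algebraic integer $\eta=\alpha\beta+\bar\alpha\bar\beta$ does not lie in $p\Z$.

Suppose that $\eta$ is rational, hence an integer prime to $p$. At any place above $p$ one of $\alpha\beta$ and $\bar\alpha\bar\beta$ is a unit. Choose a place at which $\bar\alpha\bar\beta$ is a unit. Then $\bar\alpha,\bar\beta$ are units and $\alpha,\beta$ are not, so the Weil polynomial is ordinary. For an ordinary Weil polynomial and a chosen place, the canonical lift is an equivalence from principally polarized surfaces over $\F_p$ to complex pairs $(A,\psi)$ on whose $1$-forms $\psi$ acts by the two nonunit roots \cite{deligneordinary}, \cite[Section 4]{howe}. This is the required equality.

Suppose that $\eta$ is irrational. Then so is $\eta'=\alpha\bar\beta+\bar\alpha\beta$, because $\eta+\eta'=(\alpha+\bar\alpha)(\beta+\bar\beta)$ is an integer. Thus $(x,\bar y)$ is also nonspecial, and the four roots are distinct. Take an automorphism of $\C$ which moves $\eta$. It permutes the roots and commutes with $z\mapsto p/z$, so it sends $\{\alpha,\beta\}$ to $\{\alpha,\bar\beta\}$ or to the complex conjugate of that set. Applying it to the pairs $(A,\psi)$ gives $N_\infty(x,y)=N_\infty(x,\bar y)$. Trivially $N_p(x,y)=N_p(x,\bar y)$. The denominator of $\theta$ changes sign under $y\mapsto\bar y$, so by Proposition \ref{interpolation} the coefficients of $x^my^n$ and $x^my^{-n}$ in $\varepsilon$ are opposite. By Step 1 they are equal. Hence they vanish.

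\emph{Step 4: $\Ee=0$.} If $(x,y)$ is in the support then so is $(x,\bar y)$. Both are special, so $x^{24}=(xy)^{12}(x\bar y)^{12}=1$. By Step 2, $\varepsilon$ is a polynomial in $m$ of degree at most $4$ on each residue class modulo $24$. Its fifth difference with step $24n$ is therefore zero. This is true for every $p\neq\ell$, so the Chebotarev density theorem gives
$$\sum_{i=0}^5(-1)^i\binom5i\,\Lf^{-12in}\,\Ee(m+24in,n)=0$$
for regular $(m,n)$. By \eqref{errorreg} and Theorem \ref{LW}(i), each constituent of the $i$th term has its Hodge--Tate weights in
$$\{-12in,\ \ n-12in,\ \ m+12in,\ \ m+n+12in\}.$$
These numbers lie in the interval $[0,m+n]$ for $i=0$, and outside it for $i>0$. So nothing can cancel the term $i=0$, and $\Ee(m,n)=0$ for all regular pairs.

Now Lemma \ref{exp}(i) shows that $\varepsilon$ is identically zero for every $p\neq\ell$. By Chebotarev again, $\Ee(m,n)=0$ for all admissible pairs.
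\end{proof}

\begin{rem}
As a check, evaluate $\varepsilon=0$ at the excluded pair $(m,n)=(2,1)$. There $p^{3/2}h=-(1+p+p^2+p^3)$ comes from $H^3(\omega_X)$, and $p^{3/2}r=-1-p$. We recover the known count $\#\A_2(\F_p)=p^3+p^2$.
\end{rem}

\subsection{Separation of degrees and the proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is dual to \eqref{range}. Put $s=s_{a+b+4}$ and $k=b+3=n+2$. By \eqref{error}, the vanishing of $\Ee$ means that
\begin{equation}\label{final}
H^3_!+[a=b]\,s\,(\Lf^n+\Lf^{n+1})=\Ss_{a-b,k}+s\,\Lf^n\Ss_{a-b+2}+H^2+H^4_c.
\end{equation}
By Proposition \ref{outside}, the part of weight $m+n$ is
$$H^3_!=\overline\Ss_{a-b,k}+s\,\Lf^n\Ss_{a-b+2}.$$

We know that $H^2=H^4_c=0$ if $a>b$. The same holds if $a=b$ is odd, for then the Saito--Kurokawa lifts in $\Ss_{0,k}$ use up all the Tate classes on the left of \eqref{final}.

Let $a=b$ be even, so that $k$ is odd. By \eqref{final}, a constituent of any $\rho_F$ in $\Ss_{0,k}$ is either $\Lf^{k-1}$ or pure of weight at most $2k-3$. Suppose that $\Lf^{k-1}$ occurred. Up to the factor at $\ell$, the spinor zeta function $Z_F(w)$ would be a positive power of $\zeta(w-k+1)$ times an Euler product which converges absolutely at $w=k$. It would have a pole there, contrary to Andrianov's theorem. So \eqref{final} gives $H^4_c=s\,\Lf^{n+1}$, and dually $H^2=s\,\Lf^n$. Also $H^2_\partial=s\,\Lf^n$ by Lemma \ref{boundary}. By Theorem \ref{rank}, the kernel and the cokernel of $\mathrm{res}$ are both $s'_{a+b+4}\Lf^n$.

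In all cases \eqref{les} gives
$$H^2_c=H^1_\partial+\ker(\mathrm{res}),\qquad H^3_c=H^3_!+\operatorname{coker}(\mathrm{res}).$$
Substituting Lemma \ref{boundary} yields (3) and (4).

For (2) it remains to see that the unipotent representation $H^4_c\otimes\Lf^{-n-1}$ is trivial. Otherwise it has a subquotient which is a nonsplit extension of the trivial representation by itself. Being unramified outside $\ell$, this extension is given by a nonzero multiple of the logarithm of the cyclotomic character. Such an extension is not Hodge--Tate, whereas $H^4_c$ is.
\end{proof}

\end{document}
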